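\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact constraints and critical anisotropy of a cubic ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

At the Curie point, the anisotropy of the nonlinear susceptibility of a cubic
ferromagnet is set by the universal ratio $A^*=v^*/u^*$ of the quartic
couplings. Its six-loop estimates, $0.089\pm0.018$ and $0.13\pm0.01$, are small
differences of large terms. We derive a representation of $A^*$ through the
marginal spin dimensionality $n_c$ that is free of this cancellation. It holds
for any number of components $n$ and to all orders of the pseudo-$\epsilon$
expansion. For $n=3$ only a 3\% remainder has to be resummed. We calculate the
remainder to six loops for general $n$, and exactly for $n\to\infty$ in terms
of universal Ising amplitudes. Published Monte Carlo exponents give
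$n_c=2.881\pm0.005$ and hence $A^*=0.102\pm0.005$. This halves the smallest
uncertainty quoted so far and accounts quantitatively for the disagreement
between the earlier estimates.

\end{abstract}

\maketitle

Order parameter fluctuations renormalize the crystalline anisotropy of a
ferromagnet, and the outcome depends on the number $n$ of spin components.
Below a marginal value $n_c$ a weak cubic anisotropy dies out as $T\to T_c$.
Above $n_c$, a crystal whose easy axes are the cube diagonals is driven to the
cubic fixed point of the renormalization group (RG), where the anisotropy is
finite and universal \cite{WF,A}.

Perturbation theory places $n_c$ close to 3. The six-loop three-dimensional
(3D) series give $n_c=2.89(4)$ \cite{CPV}, the pseudo-$\epsilon$ expansion
gives $2.86(1)$ \cite{FHY,KS2}, and the six-loop $\epsilon$-expansion gives
$2.915(3)$ \cite{AIKKS}. Equivalently, $n_c$ is the zero of the RG exponent
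$Y(n)$ of the cubic perturbation at the isotropic fixed point. Even the
seven-loop series leave the sign of $Y(3)$ unresolved \cite{HJLS}. The question
has been settled by other means: the conformal bootstrap yields $Y(3)>0.00944$
\cite{CB}, and lattice simulations \cite{HV,H23} yield $Y(3)=0.0142(6)$.

The size of the anisotropy at the cubic fixed point is known less well. Pakhnin
and Sokolov proposed to observe it in the nonlinear susceptibility \cite{PS},
where it enters through the coupling ratio $A^*$. The fixed point of
Ref.~\cite{CPV} corresponds to $A^*=0.089(18)$. Kudlis and Sokolov obtained
$A^*=0.13(1)$ from the pseudo-$\epsilon$ expansion \cite{KS1} and supported
this value in a study for general $n$ \cite{KS2}. They attributed the
disagreement to the smallness of $3-n_c$, and in Ref.~\cite{KS2} they also
estimated $v^*$ by a Taylor expansion about $n_c$ with resummed coefficients.
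We know of no later determination of $A^*$.

Below we express $A^*$ through $n_c$ in such a way that almost nothing is left
to resum, and then take $n_c$ from the lattice exponents. The construction
rests on known degeneracies of the model at $n=1$ and $n=2$
\cite{WF,K,KSF,CPV,KS2}. Building exact values into a resummation is itself an
old idea, mostly applied to the dependence on spatial dimension
\cite{LGZ87,CPV}; see also Ref.~\cite{G}. The new results are the
representation (\ref{main}), the limit (\ref{largen}), the series (\ref{Egen})
and the estimate (\ref{final}). All lattice numbers are quoted from the
literature.

We start from the Hamiltonian
\begin{equation}
H=\int d^3x\Bigl[\frac12\sum_\alpha\bigl((\nabla\varphi_\alpha)^2
+m_0^2\varphi_\alpha^2\bigr)
+\frac{u_0}{24}\Bigl(\sum_\alpha\varphi_\alpha^2\Bigr)^2
+\frac{v_0}{24}\sum_\alpha\varphi_\alpha^4\Bigr].
\label{H}
\end{equation}
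Above $T_c$, in a weak uniform field $h_\alpha$, the logarithm of the partition
function per unit volume is
\begin{equation}
w(h)=w(0)+\frac{\chi}{2}\sum_\alpha h_\alpha^2
-\frac{\chi^2}{m^3}\Bigl[u_4\Bigl(\sum_\alpha h_\alpha^2\Bigr)^2
+v_4\sum_\alpha h_\alpha^4\Bigr]+\dots,
\label{w}
\end{equation}
where $\chi$ is the linear susceptibility and $m$ is the inverse second-moment
correlation length. This defines the zero-momentum couplings $u_4$ and $v_4$ of
Ref.~\cite{KS1}. For $n=3$, the fourth-order susceptibilities along a cube edge
and along a space diagonal differ by the relative amount
\begin{equation}
\delta^{(4)}=\frac{\chi_c^{(4)}-\chi_d^{(4)}}{\chi_c^{(4)}}
=\frac{2A}{3(1+A)},\qquad A=\frac{v_4}{u_4}.
\label{delta}
\end{equation}

Put $(u,v)=(9/2\pi)(u_4,v_4)$. The pseudo-$\epsilon$ expansion, due to Nickel
(see Ref.~\cite{LGZ80}), multiplies the linear terms of the $\beta$ functions
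by a formal parameter $\tau$, whose physical value is 1:
\begin{equation}
\beta_u=u(B_u-\tau),\qquad \beta_v=v(B_v-\tau).
\label{beta}
\end{equation}
The series $B_u$ and $B_v$ are known to six loops \cite{CPV}. They begin with
\begin{align}
B_u&=\frac{n+8}{9}u+\frac23v-\frac{4(41n+190)}{2187}u^2
-\frac{400}{729}uv-\frac{92}{729}v^2+\dots,\nonumber\\
B_v&=\frac43u+v-\frac{4(23n+370)}{2187}u^2
-\frac{832}{729}uv-\frac{308}{729}v^2+\dots.
\label{B}
\end{align}
The cubic fixed point is the solution of $B_u=B_v=\tau$ that vanishes at
$\tau=0$.

Let us first establish how this solution depends on $n$ in an arbitrary order.
Set $z=1/n$ and $U=nu$. Draw each $u_0$ vertex as two index lines joined by a
dashed line. Deleting the dashed lines from a connected graph with $k$ such
vertices leaves at most $k+1$ connected pieces, and each piece without external
legs gives a factor $n$. A graph for the two-point function or for the vertex
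$v$ has one piece with external legs, so it carries at most $n^k$. A graph for
the vertex $u$ has two such pieces and carries at most $n^{k-1}$. Hence
$mu/u_0$ and $mv/v_0$ are series in $nu_0/m$ and $v_0/m$ with coefficients
polynomial in $z$. This property survives inversion of the series and
differentiation with respect to $m$. Therefore $B_u$ and $B_v$ are series in
$U$ and $v$ with coefficients polynomial in $z$.

Their linear parts, $(1+8z)U/9+2v/3$ and $4zU/3+v$, have the constant
determinant $1/9$. The fixed point equations can thus be solved order by order
for every $z$. The solution is unique, and its coefficients are polynomials in
$z$. It starts with $U^*=3\tau+O(\tau^2)$ and $v^*=(1-4z)\tau+O(\tau^2)$, so
that
\begin{equation}
a(z,\tau)\equiv\frac{A^*}{n}=\frac{v^*}{U^*}
=\frac{1-4z}{3}+\sum_{k\ge1}a_k(z)\tau^k,
\label{a}
\end{equation}
where all $a_k$ are polynomials.

The leading term of (\ref{a}) has a simple zero at $z=1/4$. Hence there is a
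unique series $z_c(\tau)=1/n_c(\tau)$ with $a(z_c,\tau)=0$. At $n=n_c$ the
cubic fixed point coincides with the isotropic one, $(u_H,0)$, and the exponent
$Y=\tau-B_v(u_H,0)$ vanishes, so $n_c$ is indeed the marginal dimensionality.
Each difference $z^j-z_c^j$ is divisible by $z-z_c$. It follows that
$a(z,\tau)=a(z,\tau)-a(z_c,\tau)$ equals $1-n_cz$ times a series with
polynomial coefficients. That series starts with the constant $1/3$, and so its
reciprocal $F$ also has polynomial coefficients:
\begin{equation}
A^*=\frac{n-n_c}{F(z,\tau)},\qquad F=3+\sum_{k\ge1}F_k(z)\tau^k.
\label{F}
\end{equation}

Two values of $F$ can be found exactly. For $n=1$ the Hamiltonian depends only
on $u_0+v_0$, and $\beta_u+\beta_v$ is the Ising $\beta$ function of $x=u+v$,
namely $x(-\tau+x+\dots)$. At the cubic fixed point $u^*=3\tau+O(\tau^2)$ and
$v^*=-3\tau+O(\tau^2)$, so $x^*=O(\tau^2)$. The factor $-\tau+x^*+\dots$ is
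then a nonzero series, which forces $x^*=0$. Thus $A^*=-1$ in all orders.

For $n=2$ a rotation of the field by $\pi/4$ acts on the couplings as
$(u,v)\to(u+3v/2,-v)$. This map is linear, so it is a symmetry of the flow
(\ref{beta}) for any $\tau$. It sends the Ising fixed point $(0,v_I)$ to the
fixed point $(3v_I/2,-v_I)$. Both coordinates of the latter are nonzero, so by
uniqueness it is the cubic point, and $A^*=-2/3$. Inserting the two values of
$A^*$ into (\ref{F}), we get
\begin{equation}
F(1,\tau)=n_c-1,\qquad F(1/2,\tau)=\tfrac32(n_c-2).
\label{anchors}
\end{equation}
The linear function of $z$ that takes these values is $L=2n_c-5+(4-n_c)z$. In
each order in $\tau$, the difference $F-L$ is a polynomial vanishing at $z=1$
and $z=1/2$. It is therefore divisible by $(1-z)(1-2z)$.

This difference is absent through two loops. Indeed, by (\ref{B}) the equation
$B_u=B_v$ reads
\begin{equation}
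A=\frac{n-4}{3}+\frac{8u}{81}\,(10-n+18A+9A^2)+O(\tau^2).
\end{equation}
Substituting $u=3\tau/n$ and $A=(n-4)/3$ on the right gives
$a_1=\frac{8}{27}(1-z)(1-2z)$. Hence $n_c=4-\frac43\tau+O(\tau^2)$ and
$F=3-\frac43(2-z)\tau+O(\tau^2)$, which coincides with $L$ to this order. We
have proved that, to all orders in $\tau$,
\begin{equation}
A^*=\frac{n-n_c}{2n_c-5+(4-n_c)z+(1-z)(1-2z)E(z,\tau)},\qquad z=\frac1n,
\label{main}
\end{equation}
where $E=\sum_{k\ge2}E_k(z)\tau^k$ and every $E_k$ is a polynomial. For a cubic
crystal this becomes
\begin{equation}
A^*=\frac{3(3-n_c)}{5n_c-11+\frac23E(1/3,\tau)}.
\label{n3}
\end{equation}

The remainder $E$ can be found without perturbation theory at $z=0$. For
$n\to\infty$ the cubic model reduces to a constrained Ising model, a fact
usually used to obtain its critical exponents \cite{AE}. To obtain the
couplings, put $u_0=3\lambda/n$ and decouple the isotropic interaction by a
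field $\sigma$ integrated along the imaginary direction:
\begin{equation}
Z=\int{\cal D}\sigma\,\exp\Bigl\{\frac{n}{2\lambda}\int d^3x\,\sigma^2
+\sum_\alpha W_I[m_0^2+\sigma,h_\alpha]\Bigr\}.
\end{equation}
Here $W_I$ is the logarithm of the partition function of the one-component
model with coupling $v_0$. Let only a fixed number of the $h_\alpha$ be
nonzero. The integral is then dominated by a uniform saddle point
$\sigma_0+\sigma_1$, where $\sigma_0$ is its position in zero field and
$\sigma_1=O(1/n)$. To leading order, $\chi$, $m$ and $v_4$ are those of the
one-component model with bare mass squared $\rho=m_0^2+\sigma_0$. Per unit
volume, the terms of the exponent that depend on $\sigma_1$ are
\begin{equation}
\frac n2\,(\lambda^{-1}+C)\,\sigma_1^2
+\frac{\sigma_1}{2}\frac{d\chi}{d\rho}\sum_\alpha h_\alpha^2+\dots,
\end{equation}
where $C=d^2w_I/d\rho^2$ is the Ising specific heat. We eliminate $\sigma_1$
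and compare the result with (\ref{w}):
\begin{equation}
nu_4=\frac{m^3}{8(\lambda^{-1}+C)}
\Bigl(\frac{d\ln\chi}{d\rho}\Bigr)^2+O(1/n).
\label{nu4}
\end{equation}
Fluctuations of $\sigma$ do not change this expression. Their contribution of
order $1/n$ is a sum of terms each involving a single $h_\alpha$, so it
corrects only $\chi$, $m$ and $v_4$.

As $t=\rho-\rho_c\to0$ we have $\chi\propto t^{-\gamma}$ and
$C\propto t^{-\alpha}$ with the Ising exponents. Since $\alpha>0$, the bare
coupling $\lambda$ drops out of (\ref{nu4}). The combinations $24v_4$ and
$\alpha t^2C/m^3$ tend to the universal Ising numbers $g$ and $Q^+$. Thus
$nu_4\to\alpha\gamma^2/(8Q^+)$, and
\begin{equation}
\lim_{n\to\infty}\frac{n}{A^*}=2n_c-5+E(0,1)=\frac{3\alpha\gamma^2}{gQ^+}.
\label{largen}
\end{equation}
As a check, in $4-\epsilon$ dimensions the leading-order values are
$\alpha=\epsilon/6$, $\gamma=1$, $g=16\pi^2\epsilon/3$ and $Q^+=1/(32\pi^2)$.
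They reproduce the one-loop result $F=3$. In three dimensions
$\alpha=0.1096(5)$, $\gamma=1.2373(2)$, $g=23.56(2)$ and $Q^+=0.01880(8)$
\cite{CPRV}, and the right-hand side of (\ref{largen}) equals $1.136(7)$.

We now calculate $E$ to six loops. For $n=3$ the input consists of the series
\cite{KS1,KS2}
\begin{align}
A^*&=-\tfrac13+0.197531\tau+0.102951\tau^2+0.078982\tau^3
+0.023907\tau^4+0.03847\tau^5,\label{Aser}\\
n_c&=4-\tfrac43\tau+0.2904231\tau^2-0.1896725\tau^3
+0.1995126\tau^4-0.224651\tau^5.\label{ncser}
\end{align}
Dividing $3-n_c$ by $A^*$ and using $E=\frac92[F-(5n_c-11)/3]$, we find
\begin{align}
F(1/3,\tau)&=3-2.22222\tau+0.48096\tau^2-0.25951\tau^3
+0.28192\tau^4-0.2862\tau^5,\\
E(1/3,\tau)&=-0.01386\tau^2+0.25477\tau^3-0.2277\tau^4+0.397\tau^5.
\label{E3}
\end{align}
For general $n$ we carry out the same division starting from the series for
$2A^*/[3(1+A^*)]$, Eq.~(16) of Ref.~\cite{KS2}. The result is
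\begin{align}
E={}&(0.56898-1.74852z)\tau^2\nonumber\\
&+(-0.31336+3.86536z-9.54028z^2+9.17190z^3)\tau^3\nonumber\\
&+(0.2475-4.8194z+25.463z^2-74.343z^3+105.542z^4-60.141z^5)\tau^4\nonumber\\
&+(-0.336+6.494z-43.16z^2+210.98z^3-632.1z^4\nonumber\\
&\qquad+1129.2z^5-1090.7z^6+441.6z^7)\tau^5.
\label{Egen}
\end{align}
The polynomial divisions leave no remainders within the accuracy of the
published coefficients, as (\ref{main}) requires. To the same accuracy,
(\ref{Egen}) reduces to (\ref{E3}) at $z=1/3$.

The other quantity entering (\ref{n3}) is $n_c$. We find it as the zero of
$Y(n)$, using the Monte Carlo results \cite{H25,H23}
\begin{equation}
Y(2)=-0.11203(34),\qquad Y(3)=0.0142(6).
\label{MC}
\end{equation}
Let $s=3-n_c$ and $\Delta=Y(4)-2Y(3)+Y(2)$. Interpolation through $n=2,3,4$
turns the condition $Y(n_c)=0$ into
\begin{equation}
(1-s)Y(3)+sY(2)-\frac{s(1-s)}{2}\Delta+\frac{s(1-s^2)}{6}Y'''(\bar n)=0,
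\label{interp}
\end{equation}
with some $\bar n$ between 2 and 4. The last two terms are small, so rough
values suffice for them. Table~I shows that four calculations which disagree
about $Y(3)$ agree about $\Delta$. We adopt $\Delta=-0.016(3)$ and, from the
third differences in the same table, $Y'''=0.000(6)$. Then (\ref{interp}) gives
$s=0.1191$, and the slope of $Y$ at its zero is $0.120$. The uncertainties of
$Y(3)$, $Y(2)$, $\Delta$ and $Y'''$ shift $s$ by $0.0044$, $0.0003$, $0.0013$
and $0.0010$, respectively. Their sum in quadrature is $0.0047$, so
\begin{equation}
n_c=2.881\pm0.005.
\label{nc}
\end{equation}
Taking $\Delta$ from the Monte Carlo data alone gives the same central value.

It remains to sum (\ref{E3}). Its coefficients $c_k$ alternate in sign, so the
Pad\'e approximants
\begin{equation}
[K/1]_{\tau=1}=\sum_{k<K}c_k+\frac{c_K^2}{c_K-c_{K+1}}
\label{pade}
\end{equation}
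have no poles at positive $\tau$. The five-loop approximant $[3/1]$ equals
$0.121$ and the six-loop approximant $[4/1]$ equals $0.158$. We take their
mean.

Agreement between neighboring approximants can be deceptive, so in Table~II we
test the same prescription on five series whose sums are known independently.
The most direct test is $E$ itself at $z=0$. The prescription gives $0.377$,
while (\ref{largen}) and (\ref{nc}) give $0.375(12)$. The largest deviation in
the table is $0.02$. We take four times this amount as the uncertainty:
\begin{equation}
E(1/3,1)=0.14\pm0.08.
\label{Eval}
\end{equation}
This interval also contains the value $0.218$ of the approximant $[3/2]$, which
has a pole at $\tau\approx1.8$. The approximants $[2/M]$ are uninformative,
because they are proportional to the accidentally small first coefficient of
(\ref{E3}).

Substituting (\ref{nc}) and (\ref{Eval}) into (\ref{n3}), we get $A^*=0.1022$.
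The uncertainty is $0.0047$ from $n_c$ and $0.0016$ from $E$. Our final
estimate is
\begin{equation}
A^*=0.102\pm0.005.
\label{final}
\end{equation}
It depends only weakly on the resummation. Omitting $E$ altogether would give
$0.105$, whereas $A^*=0.13$ would require $E\approx-1$. Most of the error comes
from $Y(3)$, and a better value of this exponent can be inserted directly into
\begin{equation}
A^*=0.1022(23)+7.4\,[Y(3)-0.0142].
\label{update}
\end{equation}
Equation (\ref{main}) is an exact identity between formal series. Its use at
$\tau=1$ involves the usual assumptions that these series represent the 3D
theory and that $Y(n)$ is smooth. The error bar in (\ref{final}), like those it
is compared with, is an estimate and not a rigorous bound.

The result can be checked by a route that uses neither $n_c$, nor $\Delta$, nor
$E$. The six-loop functions of Ref.~\cite{CPV} give for $Y=\tau-B_v(u_H,0)$
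(see also Ref.~\cite{CP})
\begin{align}
Y(2)/\tau&=-\tfrac15+0.132741\tau-0.063158\tau^2+0.057456\tau^3
-0.06875\tau^4+0.09278\tau^5,\nonumber\\
Y(3)/\tau&=-\tfrac1{11}+0.119431\tau-0.038287\tau^2+0.040307\tau^3
-0.04015\tau^4+0.05335\tau^5.
\label{Yser}
\end{align}
The small factor $n-n_c$ cancels in $Y/A^*$. Let $r$ be the value of $Y/A^*$ at
$n=3$ divided by its value at $n=2$, where $A^*=-2/3$. From (\ref{Aser}) and
(\ref{Yser}),
\begin{equation}
r=\tfrac{10}{11}\bigl(1-0.0574\tau-0.0513\tau^2+0.0216\tau^3
-0.0418\tau^4+0.0765\tau^5\bigr).
\end{equation}
The approximants $[3/1]$ and $[4/1]$ for the bracket equal $0.899$ and $0.898$.
With the exponents (\ref{MC}) we find $A^*=-2Y(3)/[3rY(2)]=0.1035$. The two
routes share the input (\ref{MC}), so the relevant comparison is with
$0.1022(23)$ in (\ref{update}), and they agree.

Formula (\ref{n3}) also explains why the earlier estimates differ. The 3D
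analysis of Ref.~\cite{CPV} found $n_c=2.89$ and $A^*=0.089$. For this $n_c$
our formula gives $0.093$. The Taylor expansion of Ref.~\cite{KS2} used
$n_c=2.86$ and led to $A^*=0.163/1.322=0.123$, while we get $0.124$. The Pad\'e
analysis of $\delta^{(4)}$ in the same paper yielded $n_c=2.853$ and
$\delta^{(4)}=0.077$, that is $A^*=0.131$, and we get $0.131$. So these three
results lie on one curve and differ essentially only in $n_c$. The value
$0.1375$, obtained in Ref.~\cite{KS1} by resumming $u^*$ and $v^*$ separately,
lies about 10\% above the curve. This matches the difference between the two
approximants for $v^*$ that were averaged there. The $\epsilon$-expansion
estimate of Ref.~\cite{KS1} is not directly comparable, since it refers to the
minimally subtracted couplings of Ref.~\cite{KSF} rather than to those defined
by (\ref{w}).

The lattice data select the point on this curve. By (\ref{interp}), $n_c=2.86$
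would require $Y(3)=0.017$. The value $n_c=2.915$ of Ref.~\cite{AIKKS}, for
which (\ref{n3}) gives $A^*=0.070$, would require $Y(3)=0.010$. Both differ
from (\ref{MC}) by more than four times its quoted error. The two perturbative
values of $n_c$ are also incompatible with each other, which is why we rely on
the Monte Carlo exponents.

In conclusion, (\ref{delta}) and (\ref{final}) give the critical anisotropy of
the nonlinear susceptibility
\begin{equation}
\delta^{(4)}=0.062\pm0.003,
\end{equation}
to be compared with the previous values $0.054\pm0.012$ \cite{PS,CPV} and
$0.079\pm0.006$ \cite{KS2}. This limit is approached very slowly
\cite{CPV,AEK}. With the correction exponent $\omega_2=0.0133(8)$ \cite{H23}, a
small deviation from it shrinks by only 3\% per decade of the correlation
length. The natural place to test the prediction is therefore the
high-temperature phase of a model tuned close to the cubic fixed point, such as
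the improved lattice model of Ref.~\cite{H23}.

\newpage

\begin{table}[t]
\caption{The exponent $Y(n)$, its second difference $\Delta$, and its third
difference $\Delta'=Y(5)-3Y(4)+3Y(3)-Y(2)$. The Monte Carlo values are from
Refs.~\cite{H25,H23,HV}. The next two rows are the central values collected in
Table II of Ref.~\cite{HV}. The last row is the ratio $\phi_4/\nu$ formed from
Table III of Ref.~\cite{HJLS}.}
\renewcommand{\tabcolsep}{0.12cm}
\begin{tabular}{l|cccc|cc}
Method & $Y(2)$ & $Y(3)$ & $Y(4)$ & $Y(5)$ & $\Delta$ & $\Delta'$\\
\hline
Monte Carlo & $-0.11203(34)$ & $0.0142(6)$ & $0.125(5)$ & & $-0.015(5)$ & \\
$\epsilon$, five loops & $-0.114$ & $0.003$ & $0.105$ & $0.198$ & $-0.015$
& $0.006$\\
3D, six loops & $-0.103$ & $0.013$ & $0.111$ & $0.189$ & $-0.018$ & $-0.002$\\
Seven loops & $-0.1276$ & $-0.0115$ & $0.0891$ & $0.1731$ & $-0.0155$
& $-0.001$\\
\end{tabular}
\end{table}

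\begin{table}[t]
\caption{The approximants (\ref{pade}) for the remainder (\ref{E3}) and for
five test series: (\ref{Egen}) at $z=0$, (\ref{ncser}), the two series
(\ref{Yser}), and the Ising coupling
$v_I/\tau=1+0.42250\tau+0.00594\tau^2+0.01198\tau^3-0.04123\tau^4+0.0401\tau^5$
\cite{KS2}. The independent values follow from (\ref{largen}), (\ref{nc}),
(\ref{MC}) and $v_I=3g/(16\pi)$.}
\renewcommand{\tabcolsep}{0.35cm}
\begin{tabular}{l|ccc|c}
Quantity & $[3/1]$ & $[4/1]$ & Mean & Independent value\\
\hline
$E(1/3,1)$ & $0.121$ & $0.158$ & $0.139$ & \\
\hline
$E(0,1)$ & $0.394$ & $0.361$ & $0.377$ & $0.375(12)$\\
$n_c$ & $2.865$ & $2.861$ & $2.863$ & $2.881(5)$\\
$Y(2)$ & $-0.104$ & $-0.102$ & $-0.103$ & $-0.11203(34)$\\
$Y(3)$ & $0.010$ & $0.013$ & $0.012$ & $0.0142(6)$\\
$v_I$ & $1.431$ & $1.420$ & $1.425$ & $1.406(1)$\\
\end{tabular}
\end{table}

\end{document}
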